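\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\wc}{\overset{*}{\longrightarrow}}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Zeros of Carleman polynomials]{The limiting zero distribution of Carleman polynomials for an arbitrary analytic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polynomials orthonormal with respect to area over the interior of an arbitrary analytic Jordan curve. We prove that their zeros have an explicit limiting distribution along a set of degrees of density one, unless the curve satisfies an algebraic condition modeled on lemniscates. For the exceptional curves, convergence to that distribution fails on one residue class of degrees and holds along all the remaining degrees. The proof rests on a gap theorem: if, for all large $b$, the Laurent coefficients of $1/(g-b)$ are exponentially small on infinitely many translates of a sufficiently long finite arithmetic progression, then the bounded function $g$ has only algebraic singularities on its circle of convergence. The same theorem gives equidistribution of the zeros of Faber polynomials for almost all degrees, with no smoothness assumption on the curve.
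\end{abstract}

\keywords{Orthogonal polynomials; zeros of polynomials; equilibrium measure; gap theorem; Hankel determinant; Faber polynomials; lemniscate.}

\maketitle

\section{Introduction}

Let $L$ be an analytic Jordan curve, with interior $G$ and exterior $\Omega$. The Carleman (or Bergman) polynomials of $L$ are the polynomials $P_n$, of degree $n$ and with positive leading coefficient, for which
\[
\frac1\pi\int_G P_n\overline{P_m}\,dA=\begin{cases}0,&n\ne m,\\1,&n=m.\end{cases}
\]
Let $\phi$ map $\Omega$ conformally onto $\{|w|>1\}$, with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. Carleman \cite{C} showed that
\begin{equation}\label{carleman}
P_n(z)=\sqrt{n+1}\,\phi'(z)\phi(z)^n[1+o(1)]
\end{equation}
locally uniformly on a neighborhood $\Omega_\rho$ of $\overline\Omega$. The zeros therefore withdraw to the part of $G$ where (\ref{carleman}) gives no information. We write $\nu_n$ for the measure with mass $1/n$ at each zero of $P_n$, and ask whether $\nu_n$ converges.

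Mi\~na-D\'iaz \cite{M} made this question accessible by finding an integral representation for $P_n$ in $G$. For piecewise analytic $\partial\Omega_\rho$ with corners, he deduced that a subsequence of $\{\nu_n\}$ tends to the equilibrium measure of $\partial\Omega_\rho$, and that the whole sequence does so under a non-cancellation hypothesis. He also found that for the lemniscates $|z^s-1|=R^s$ this convergence fails precisely along $n\equiv-1 \pmod s$.

Dragnev and Mi\~na-D\'iaz \cite{DM} then treated general analytic curves. They determined the largest open set on which a formula like (\ref{carleman}) holds, and computed $r(z)=\limsup|P_n(z)|^{1/n}$. This singles out $\lambda=(2\pi)^{-1}\Delta\log r$ as the candidate for the limit, and describes the zeros away from the compact set $K$ on which $r$ is minimal. It gives $\nu_n\wc\lambda$ when $K$ has no interior, and convergence along some subsequence when the interior of $K$ is connected. For related results on non-analytic curves see \cite{LSS}, \cite{SS}, \cite{MW}. As far as we know, there has been no general result on the size of such a subsequence, or on its existence when the interior of $K$ is disconnected.

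Here we settle the question for almost all degrees and every analytic curve. Roughly speaking, the phenomenon found in \cite{M} is the only obstruction:
\begin{quote}
\emph{Either $\nu_n\wc\lambda$ along a set of density one, or there is an integer $s\geq2$ such that $\nu_n\wc\lambda$ along all $n\not\equiv-1\pmod s$ and along no sequence of the remaining degrees.}
\end{quote}
Theorem \ref{main} of Subsection \ref{zeros} gives the full statement and tells which curves fall under each alternative. The examples of Subsection \ref{examples} show that an exceptional set of density zero cannot be avoided.

The difficulty lies in bounding $P_n$ from below. By \cite{M}, $P_n(z)$ is essentially a Laurent coefficient of $1/(h(w)-a)$, where $h$ is the conformal welding of $L$ and $a$ depends on $z$. The singularities of $h$ may form a natural boundary, and the coefficients of a single such function may vanish for most $n$. We show that they cannot be abnormally small for an open set of values $a$ at once, even on blocks of bounded length, unless all the relevant singularities of $h$ are algebraic. This is Theorem \ref{gap} of Subsection \ref{formulas}. All proofs are in Section \ref{proofs}.

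Faber polynomials have an exact representation of the same type. For them, Corollary \ref{faber} replaces the subsequence in the equidistribution theorem of Kuijlaars and Saff \cite{KS} by a set of density one.

\section{Main results}

\subsection{Asymptotic formulas}\label{formulas}

Put $\T_t=\{w:|w|=t\}$ and $\psi=\phi^{-1}$. Let $\rho<1$ be the least number such that $\psi$ extends univalently to $|w|>\rho$, and set $\Omega_\rho=\psi(\{|w|>\rho\})$ and $L_\rho=\partial\Omega_\rho$. We leave aside the trivial case of a circle, so that $\rho>0$. Fix a conformal map $\varphi$ of $G$ onto the unit disk. The function $h=\varphi\circ\psi$ is analytic and univalent near $\T_1$. Define
\[
Q_n(a)=\frac1{2\pi i}\oint_{\T_1}\frac{w^n\,dw}{h(w)-a},\qquad |a|<1.
\]
After an integration by parts, the representation of \cite[Theorem 2.2]{M} reads as follows.

\begin{thm}[Mi\~na-D\'iaz]\label{rep}
For $z\in G$ we have $P_n(z)=\sqrt{n+1}\,\varphi'(z)Q_n(\varphi(z))+\epsilon_n(z)$, where the errors have the following property. If $0<\tau\le1$ and $P_n=O(\sqrt n\,\tau^n)$ uniformly on a set $E\subset G$, then $\epsilon_n=O(\sqrt n\,(\rho\tau)^n)$ uniformly on $E$.
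\end{thm}

Let $\mu\in[0,\rho]$ be the least number such that $h$ extends meromorphically to $\mu<|w|<1$, and let
\[
K=\{z\in G:\ h(w)\neq\varphi(z)\ \text{for}\ \mu<|w|<1\}.
\]
This is a compact subset of $\C\setminus\Omega_\rho$. As in \cite{DM}, put
\[
r(z)=\begin{cases}|\phi(z)|,&z\notin G,\\
\max\{|w|:\ \mu<|w|<1,\ h(w)=\varphi(z)\},&z\in G\setminus K,\\
\mu,&z\in K.\end{cases}
\]
For $c>0$ and a closed disk $B$ in the interior of $\varphi(K)$, let
\[
\cE(B,c)=\{n\geq1:\ |Q_{n-1}|\le\mu^ne^{-cn}\ \text{on}\ B\}.
\]
The next proposition is essentially contained in \cite{DM}. We include its short proof.

\begin{prop}\label{reduce}
The function $\log r$ is subharmonic, and $\lambda=(2\pi)^{-1}\Delta\log r$ is a probability measure. If $K$ has interior points, then $\mu>0$. For an infinite set $\Lambda\subset\mathbb N$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\nu_n\wc\lambda$ along $\Lambda$;
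\item[(ii)] $n^{-1}\log|P_n|\to\log r$ in $L^1_{\rm loc}(\C)$ along $\Lambda$;
\item[(iii)] $\Lambda+1$ has finite intersection with every set $\cE(B,c)$.
\end{enumerate}
\end{prop}

Thus the problem is to control the sets $\cE(B,c)$. We call a set of integers \emph{sparse} if the proportion it occupies in an interval tends to zero with the reciprocal of the length, uniformly in the position of the interval. A sparse set has density zero.

A function meromorphic in $t<|w|<t'$ is \emph{algebroid on} $\T_t$ if, near each $w_0\in\T_t$, it is given by a convergent series in powers of $(w-w_0)^{1/q}$ for some $q\geq1$, with finitely many negative powers. Such a function has only finitely many singular points on $\T_t$.

\begin{thm}\label{gap}
Let $g$ be bounded and analytic in $1<|w|<R$, and univalent near some circle $\T_{R_0}$, $1<R_0<R$. Let $\beta>\sup|g|$ and $c>0$, and put
\[
y_n(b)=\frac1{2\pi i}\oint_{\T_{R_0}}\frac{w^{n-1}\,dw}{g(w)-b},\qquad
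\cE=\{n\geq1:\ |y_n(b)|\le e^{-cn}\ \text{for}\ |b|\geq\beta\}.
\]
There is an integer $J$ with the following property: if, for some $s\geq1$, the set $\cE$ contains infinitely many progressions $\{n+js:|j|\le J\}$, then $g$ is algebroid on $\T_1$. In particular, either $g$ is algebroid on $\T_1$ or $\cE$ is sparse.
\end{thm}

\subsection{The zeros of $P_n$}\label{zeros}

We say that $\nu_n\wc\lambda$ \emph{for almost all $n$} if $\{n:\nu_n\notin\mathcal V\}$ is sparse for every weak* neighborhood $\mathcal V$ of $\lambda$. A diagonal argument then produces a single set $\Lambda$ of density one along which (i) and (ii) of Proposition \ref{reduce} hold.

Suppose that $\mu>0$. We call $L$ \emph{lemniscatic} if, for some $s$, the elementary symmetric functions of the $s$ functions
\[
h(\omega w),\qquad \omega^s=1,
\]
extend meromorphically to an annulus $\mu'<|w|<1$ with $\mu'<\mu$. The least such $s$ is the \emph{order} of $L$. By the definition of $\mu$, it is at least $2$.

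\begin{thm}\label{main}
Let $L$ be any analytic Jordan curve.
\begin{enumerate}
\item[(a)] If $K$ has no interior, or if $L$ is not lemniscatic, then $\nu_n\wc\lambda$ for almost all $n$.
\item[(b)] If $K$ has interior points and $L$ is lemniscatic of order $s$, then $\nu_n\wc\lambda$ as $n\to\infty$ through all $n\not\equiv-1\pmod s$, while $\lambda$ is not a limit point of $\{\nu_{sm-1}\}_{m\geq1}$.
\end{enumerate}
\end{thm}

In particular, $\lambda$ is always a limit point of $\{\nu_n\}$, and the degrees for which $\nu_n$ lies in a given neighborhood of $\lambda$ have bounded gaps. We do not determine the limit points along the exceptional residue class in (b).

When $h$ is algebroid on $\T_\mu$ we can name all the exceptional degrees. Let $\mu\omega_1,\dots,\mu\omega_M$ be the branch points of $h$ on $\T_\mu$; there is at least one. Continue $h$ into a slightly larger annulus, cut along the radii that run inward from these points. For small $\sigma>0$, let $h_k^+(\sigma)$ and $h_k^-(\sigma)$ be the values at $\mu\omega_ke^{-\sigma}$ on the counterclockwise and clockwise sides of the $k$th cut. As we shall see, there is at most one permutation $\kappa$ such that $h_k^+\equiv h^-_{\kappa(k)}$ for all $k$. Put
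\begin{equation}\label{delta}
\delta_n=\max_k\big|\omega_k^n-\omega_{\kappa(k)}^n\big|\quad\text{if $\kappa$ exists},\qquad \delta_n=1\quad\text{otherwise}.
\end{equation}

\begin{thm}\label{alg}
Suppose that $K$ has interior points and that $h$ is algebroid on $\T_\mu$. Then $\nu_n\wc\lambda$ along an infinite set $\Lambda$ if and only if $\delta_{n+1}^{1/n}\to1$ along $\Lambda$.
\end{thm}

The situation considered in \cite{M} is that $\psi$ has a singular point on $\T_\rho$. We can now treat it with no regularity assumption on $L_\rho$.

\begin{cor}\label{equil}
Suppose that $\psi$ has a singular point on $\T_\rho$. Then $\mu=\rho$, $K=\C\setminus\Omega_\rho$, and $\lambda$ is the equilibrium measure of $L_\rho$. If, moreover, $L_\rho$ is a Jordan curve or $\psi$ is not algebroid on $\T_\rho$, then $\nu_n\wc\lambda$ for almost all $n$.
\end{cor}

\begin{cor}\label{faber}
Let $\Gamma$ be any Jordan curve such that the conformal map of $\{|w|>1\}$ onto its exterior has a singular point on $\T_1$. Then the normalized zero counting measures of the Faber polynomials of $\Gamma$ converge to the equilibrium measure of $\Gamma$ for almost all $n$.
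\end{cor}

\subsection{A family of generalized lemniscates}\label{examples}

Let $0<\theta<1$ and $R>R_*=(2\theta)^\theta(2-2\theta)^{1-\theta}$, and consider
\[
L=\{z:\ |z-1|^\theta|z+1|^{1-\theta}=R\}.
\]
Here $\phi(z)=R^{-1}(z-1)^\theta(z+1)^{1-\theta}$ and $\rho=R_*/R$. The curve $L_\rho$ is a figure eight with node $1-2\theta$. The only singularities of $\psi$ on $\T_\rho$ are square-root branch points at $\rho e^{\pm i\pi\theta}$.

The counterclockwise side of the upper cut and the clockwise side of the lower cut are both mapped by $\psi$ into $(-1,1-2\theta)$. The other two sides are mapped into $(1-2\theta,1)$. On each of these intervals $|\phi|$ is monotone. Hence $\kappa$ is the transposition and $\delta_n=2|\sin\pi n\theta|$. By Theorem \ref{alg} and Corollary \ref{equil}, the zeros equidistribute on $L_\rho$ along $\Lambda$ exactly when
\[
|\sin\pi(n+1)\theta|^{1/n}\to1\quad\text{along }\Lambda.
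\]

A rational $\theta$ with reduced denominator $s$ gives case (b) of Theorem \ref{main}, with order $s$. An irrational $\theta$ gives case (a). The whole sequence then converges to $\lambda$ unless $\theta$ has exponentially good rational approximations. Since such irrationals exist, ``almost all'' cannot be replaced by ``all'' in Theorem \ref{main}(a).

\section{Proofs}\label{proofs}

We use the following facts about subharmonic functions without further comment (see \cite[Ch.~III]{H}). A family that is locally bounded above is precompact in $L^1_{\rm loc}$, once the limit $-\infty$ is admitted. If $u_n\to u$ in this sense, then $\limsup\sup_Eu_n\le\sup_Eu$ for compact $E$ (Hartogs' lemma). The value of a subharmonic function at a point is its approximate limit there.

\subsection{Proof of Proposition \ref{reduce}}

\begin{lem}\label{generic}
Let $f$ be meromorphic in an annulus centered at $0$, and one-to-one on a circle $\T_t$ in that annulus. Then for almost every $a$ the roots of $f(w)=a$ are simple and have pairwise distinct moduli.
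\end{lem}

\begin{proof}
The critical values form a countable set. Suppose that two branches $w_1,w_2$ of $f^{-1}$ on a disk have equal moduli on a set of positive area. Then $w_2=\omega w_1$ for a constant $\omega\in\T_1$, so $f(\omega w)\equiv f(w)$, and hence $\omega=1$. Countably many pairs of branches account for all pairs of simple roots.
\end{proof}

Let $E\subset G$ be compact and $0<\tau<1$. Then, uniformly on $E$,
\begin{equation}\label{boot}
Q_n\circ\varphi=O(\tau^n)\quad\Longrightarrow\quad P_n=O(\sqrt n\,\tau^n)\ \text{ and }\ \epsilon_n=O(\sqrt n\,(\rho\tau)^n).
\end{equation}
Indeed, $P_n=O(\sqrt n\,\sigma^n)$ holds with $\sigma=1$ by (\ref{carleman}) and the maximum principle, and Theorem \ref{rep} lets us replace $\sigma$ by $\max(\tau,\rho\sigma)$ any finite number of times.

The functions $u_n=n^{-1}\log|P_n|$ are locally bounded above and tend to $\log|\phi|$ on $\Omega_\rho\cap\C$. Let $u$ be one of their limit points. If $z\in G$ and $r(z)<\tau<1$, moving the contour to $\T_\tau$ gives $Q_n\circ\varphi=O(\tau^n)$ near $z$. Hence $u\le\log r$.

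For almost every $z\in G\setminus K$, Lemma \ref{generic} shows that the root $w(a)$ of $h=a$ of largest modulus is unique and simple for $a$ near $\varphi(z)$. There,
\[
Q_n(a)=\frac{w(a)^n}{h'(w(a))}+O(\tau^n)\quad\text{for some }\tau<r(z),
\]
and (\ref{boot}) gives $u=\log r$ near $z$. Now $u$ is upper semicontinuous, and $r$ is lower semicontinuous because $h$ is open. Therefore $u=\log r$ everywhere outside the interior of $K$. It follows that $\log r=\max(u,\log\mu)$ is subharmonic. Its Riesz mass is $1$ by its behavior at infinity. If $\mu=0$, then $u=-\infty$ on $K$, so $K$ has no interior.

We have $\nu_n=(2\pi)^{-1}\Delta u_n$, and the zeros lie in the convex hull of $G$. If $\Delta u=\Delta\log r$, then $u-\log r$ is harmonic and vanishes on $\Omega$, so it vanishes identically. Thus (i) and (ii) are equivalent.

Finally, (ii) fails exactly when some limit point along $\Lambda$ is smaller than $\log\mu$ at an interior point of $K$. By Hartogs' lemma, this means that $|P_n|\le\mu^ne^{-cn}$ on some disk in $K$, for some $c>0$ and infinitely many $n\in\Lambda$. By (\ref{boot}) with $\mu<\tau<\mu/\rho$, this is equivalent to the failure of (iii). \qed

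\subsection{Auxiliary lemmas}\label{aux}

An \emph{exponential polynomial} over a field of characteristic zero is a sequence
\[
X_j=\sum_iA_i(j)\zeta_i^j,\qquad j\in\mathbb Z,
\]
where the $A_i$ are polynomials and the \emph{nodes} $\zeta_i$ are distinct and nonzero. Its \emph{order} is the sum of $1+\deg A_i$ over the nonzero $A_i$. If the order is at most $N$ and $X$ vanishes at $N$ consecutive integers, then all the $A_i$ vanish.

Given an element $\gamma$ of the field, we define the \emph{charge} of $X$ to be $A_i(-\gamma)$ at $\zeta_i$, and zero elsewhere. Charges depend linearly on $X$, and all the charges of $(\gamma+j)X_j$ are zero. Over $\C$, the generating function $R_X(z)=\sum_{j\geq0}X_jz^{-j-1}$ is rational, with a denominator whose degree is the order of $X$. The charge at $\zeta\neq0$ equals
\begin{equation}\label{res}
\operatorname{Res}_{z=\zeta}\,R_X(z)(z/\zeta)^{-\gamma}.
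\end{equation}
To see this, note that the residue of $R_X(z)(z/\zeta_i)^j$ at $\zeta_i$ is a polynomial in $j$ that agrees with $A_i(j)$ for all integers $j\geq0$.

\begin{lem}\label{charge}
Let $X$ be a complex exponential polynomial of order at most $N$. Let $\zeta\ne0$ and $0<\delta\le1$, and suppose that $X$ has no charge at points $\zeta'$ with $0<|\zeta'/\zeta-1|<\delta$. Then, for every integer $l$, the charge $a$ at $\zeta$ satisfies
\[
|a|\le C_N\Big(\frac{1+|\gamma+l|}{\delta}\Big)^N\max_{l\le j<l+N}|X_j\zeta^{-j}|.
\]
\end{lem}

\begin{proof}
Replacing $X_j$ by $X_{l+j}\zeta^{-l-j}$ and $\gamma$ by $\gamma+l$, we may assume that $l=0$ and $\zeta=1$. Put $\delta'=\delta/(1+|\gamma|)$. Some circle centered at $1$, of radius between $\delta'/4$ and $\delta'/2$, is at distance at least $\delta'/(8N+8)$ from all the nodes.

Write $R_X=q_1/q_2$, where $\deg q_2\le N$ and the largest coefficient of $q_2$ has modulus $1$. On the circle we have $|q_2|\geq c_N\delta'^N$, $|q_1|\le C_N\max_{0\le j<N}|X_j|$ and $|z^{-\gamma}|\le e$. By (\ref{res}), the integral of $R_X(z)z^{-\gamma}$ over the circle is $2\pi ia$.
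\end{proof}

The charges are not polynomials in the terms $X_j$. The next lemma supplies a substitute. Call a subring $\cA$ of a field $\F$ \emph{seminormal} if $x\in\F$ and $x^2,x^3\in\cA$ imply $x\in\cA$. We need the following result of Swan \cite[\S2]{Sw}. If a finite ring extension is bijective on prime ideals and trivial on residue fields, then it is obtained by finitely many adjunctions, each of an element whose square and cube lie in the preceding ring. These hypotheses hold for the extension of coordinate rings given by a finite bijective morphism of complex affine varieties.

\begin{lem}\label{theta}
Let $N\geq2$ and $J=10N^4$. Let $\cA$ be a seminormal $\C$-subalgebra of a field $\F$, and let $\gamma\in\cA$. Let $X$ be an exponential polynomial over $\F$ of order at most $N$, with $X_j\in\cA$ for $|j|\le J-N$. Let $a_1,\dots,a_m$ be its nonzero charges, located at $\zeta_1,\dots,\zeta_m$. With indices running from $1$ to $m$, put
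\begin{gather*}
p(\zeta)=\prod_i(\zeta-\zeta_i),\qquad S_j=\sum_ia_i\zeta_i^j,\\
Z=\prod_i\zeta_i,\qquad \alpha=\prod_ia_i,\qquad V=\prod_{i\ne k}\Big(1-\frac{\zeta_k}{\zeta_i}\Big),\qquad \Theta=\alpha^2V^{3N^2}.
\end{gather*}
Then $\Theta f\in\cA$ whenever $f$ is a coefficient of $p$ or one of $1,V,V^{-1},Z^{-1},\alpha^{-1},S_0,\dots,S_{m-1}$.
\end{lem}

\begin{proof}
We may assume $m\geq1$. Let $W$ be the complex affine variety of all data $(\gamma,\zeta_i,A_i)$ with as many distinct nonzero nodes as $X$, with the degrees of the $A_i$ at most those in $X$, and with $A_i(-\gamma)=0$ for $i>m$. Then $\Theta f$ is a regular function on $W$, and the given data form an $\F$-valued point of $W$. Let $Y$ be the closure of the image of the map $(\gamma,(X_j)_{|j|\le J-N})$ on $W$. The image is constructible, so its Euclidean and Zariski closures agree.

We claim that $\Theta f$ is the pullback of a continuous function on $Y$. Take a sequence in $W$ whose images converge to $(\gamma^*,(X_j^*))\in Y$. It suffices to show that, along a subsequence, $\Theta f$ tends to a finite limit that depends only on this point.

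Write $R_X=q_1/q_2$ as in the preceding proof. Along a subsequence, $q_1$ and $q_2$ converge, and so do $\zeta_1,\dots,\zeta_m$ on the Riemann sphere. Thus $R_X$ tends to a rational function $R^*$, locally uniformly off a finite set. The relation
\[
q_2(z)\sum_{j=0}^{J-N}X_jz^{-j-1}=q_1(z)+O(z^{2N-J-2}),\qquad z\to\infty,
\]
is a set of identities between coefficients, and so it passes to the limit. Two rational functions with denominators of degree at most $N$ coincide if their difference is $O(z^{-2N-1})$. Hence $R^*$ is determined by $(X_j^*)$. Define the charges of $R^*$ by (\ref{res}), with $\gamma^*$ in place of $\gamma$. Integration over small circles shows that they can be nonzero only at limits of $\zeta_1,\dots,\zeta_m$.

Suppose first that these $m$ limits are distinct points of $\C\setminus\{0\}$. Then each $a_i$ tends to the corresponding charge of $R^*$. If $R^*$ has $m$ nonzero charges, the limit of the symmetric expression $\Theta f$ is therefore determined by $R^*$ and $\gamma^*$. If it has fewer, then $\alpha\to0$ and $\Theta f\to0$.

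Suppose next that the limits are not distinct points of $\C\setminus\{0\}$. Then $R^*$ has fewer than $m$ nonzero charges, and we must show again that $\Theta f\to0$. Let
\[
\delta=\min\big(1,\min_{i\ne k}|1-\zeta_k/\zeta_i|\big),\qquad \ell=\max_i\max(|\zeta_i|,|\zeta_i|^{-1}),
\]
so that $\delta\to0$ or $\ell\to\infty$. Lemma \ref{charge}, with $l=J-2N+1$ if $|\zeta_i|\geq1$ and $l=N-J$ otherwise, gives
\[
|a_i|\le C\delta^{-N}\max(|\zeta_i|,|\zeta_i|^{-1})^{2N-J}.
\]
Also $|V|\le C\delta\ell^{2N^2}$. Since every $\Theta f$ contains the factor $\alpha$,
\[
|\Theta f|\le C\,\delta^{3N^2-1-(2N+1)N}\,\ell^{7N^4+2N-J}\le C\delta/\ell\to0 .
\]
This proves the claim.

The graph $Y'$ of the continuous function just found is the closure of a constructible set, so it is an affine variety. The projection $Y'\to Y$ is a homeomorphism, hence proper, hence finite and bijective. Our $\F$-valued point of $W$ gives a homomorphism $\C[Y']\to\F$ that maps $\C[Y]$ into $\cA$. By Swan's result and the seminormality of $\cA$, it maps all of $\C[Y']$ into $\cA$.
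\end{proof}

We shall apply Lemma \ref{theta} to a ring in which exponentially small errors are equal to zero. Fix an infinite set of positive integers $n$ and a nonprincipal ultrafilter on it. Limits in $n$ are taken along the ultrafilter, and estimates are understood to hold for all $n$ in some set of the ultrafilter. Fix also $b_0\in\C$, and write $D_\varrho=\{b:|b-b_0|<\varrho\}$.

Consider sequences $f=(f_n)$ of functions that are analytic and bounded by $e^{Cn}$ on a disk about $b_0$, with $C$ and the disk independent of $n$. The limit $u_f=\lim n^{-1}\log|f_n|$ is subharmonic or identically $-\infty$. Moreover $u_{f\tilde f}=u_f+u_{\tilde f}$ almost everywhere, and hence everywhere. Put
\[
\cR=\{f:u_f(b_0)\le0\},\qquad \m=\{f:u_f(b_0)<0\},\qquad \cA=\cR/\m .
\]
By Hartogs' lemma, $f\in\cR$ if and only if for each $\varepsilon>0$ we have $|f_n|\le e^{\varepsilon n}$ on some disk about $b_0$. Likewise $f\in\m$ if and only if $|f_n|\le e^{-\varepsilon n}$ on some such disk for some $\varepsilon>0$. Thus $\cR$ is a ring, $\m$ is a prime ideal, and both are preserved by $d/db$. So $\cA$ is an integral domain that contains $\C$ and carries a derivation. We often omit the index $n$. Three further facts will be used.

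\begin{enumerate}
\item[\textbf{F.1:}] Truncation of Taylor series shows that each element of $\cA$ is represented by polynomials $f_n$ of degree at most $n$. By Crofton's formula, the boundary of a set $\{|f_n|<\text{const}\}$ then has length $O(n)$ in a fixed disk.

\item[\textbf{F.2:}] Let $H\in\cR\setminus\m$, and take finitely many elements of $\cR[1/H]$ and of $\m[1/H]$. There is $\eta>0$ with the following property. For every $\varepsilon>0$, if $t>0$ and $\varrho>0$ are small enough, then on $\{b\in D_\varrho:|H|\geq e^{-tn}\}$ the former elements are bounded by $e^{\varepsilon n}$ and the latter by $e^{-\eta n}$. In particular, identities in $\cA[1/H]$ hold on this set with exponentially small error.

\item[\textbf{F.3:}] Let $v$ be subharmonic with $v(b_0)=0$, and let $\varepsilon>0$. For all small $\varrho$, the Riesz mass of $D_\varrho$ is less than $\varepsilon$, and $v>-\varepsilon$ on $\partial D_\sigma$ for all $\sigma$ in a subset of $(0,\varrho)$ of measure at least $0.9\varrho$. If $v=u_f$, the same holds for $n^{-1}\log|f_n|$, with a subset that depends on $n$.
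\end{enumerate}
Fact F.2 is immediate from the descriptions of $\cR$ and $\m$. In F.3, given $\varepsilon'>0$ and small $\varrho$, the functions are at most $\varepsilon'$ on $D_{8\varrho}$ and exceed $-\varepsilon'$ somewhere in $D_\varrho$. So F.3 follows from Jensen's formula and Cartan's estimate \cite[Lecture 11]{L}.

\begin{lem}\label{semi}
The ring $\cA=\cR/\m$ is seminormal in every field that contains it.
\end{lem}

\begin{proof}
Let $x\neq0$, and let polynomial sequences $f,k\in\cR$ as in F.1 represent $x^2$ and $x^3$. There are $\eta>0$ and a disk $D$ about $b_0$ on which, with $\varepsilon=e^{-\eta n}$,
\[
|f^3-k^2|\le\varepsilon^3,\qquad |f|\le\varepsilon^{-1/4}.
\]
In particular $|k|\le|f|^{3/2}+\varepsilon^{3/2}$. Put $v_0=k/f$ where $|f|\geq\varepsilon$, and $v_0=0$ elsewhere in $D$. Then $|v_0|\le2|f|^{1/2}$. By F.1, the distribution $\bar\partial v_0$ is a measure of mass $O(n\varepsilon^{1/2})$ in $D$.

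Subtracting the Cauchy transform of this measure, we obtain an analytic $v$ with $\|v-v_0\|_{L^1(D)}=O(n\varepsilon^{1/2})$. Hence $\|fv-k\|_{L^1(D)}=O(n\varepsilon^{1/4})$. By the mean value property, $v\in\cR$ and $fv-k\in\m$. So $v$ represents $x$.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}

We use Hankel determinants, in the classical manner of Kronecker, to show that the coefficients along a progression form an exponential polynomial over a field containing $\cA$. Its uncharged nodes may behave wildly. Its charged nodes, however, converge to an analytic curve, and this curve contains the points $(g(w),w^s)$.

Suppose that $n+js\in\cE$ for $|j|\le J$ and for all $n$ in an infinite set, on which we fix an ultrafilter. The value of $J$ is chosen at the end of Step 1, independently of $s$.

\medskip\noindent\emph{Step 1: Hankel minors.}
For $1<\tau<R$ and $b\notin g(\T_\tau)$, put
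\[
x_n^\tau(b)=\frac1{2\pi i}\oint_{\T_\tau}\frac{w^ng'(w)\,dw}{g(w)-b},\qquad
y_n^\tau(b)=\frac1{2\pi i}\oint_{\T_\tau}\frac{w^{n-1}\,dw}{g(w)-b}.
\]
Integration by parts gives
\begin{equation}\label{der}
(x_n^\tau)'=n\,y_n^\tau .
\end{equation}
For $|b|\geq\beta$ these functions do not depend on $\tau$. At infinity $x_n^\tau=0$ and $y_n^\tau=O(b^{-2})$. Therefore $|x^\tau_n(b)|\le n\beta e^{-cn}$ for $n\in\cE$ and $|b|\geq\beta$.

Let $M_k^\tau(b)$ be the largest modulus of a $k\times k$ minor of either of the Hankel matrices $(x^\tau_{n+(j+l)s})$ and $(y^\tau_{n+(j+l)s})$, among the minors in which all entries have $|j+l|\le J$. By the residue theorem, moving $\T_\tau$ across $d$ zeros of $g-b$ changes each matrix by a matrix of rank at most $d$. The entries of the latter are $O(R^n)$, locally uniformly in $b$.

Choose distinct radii $R_1,R_2$ near $R_0$ such that $g(\T_{R_1})$ lies inside $g(\T_{R_2})$. Let $U_1$ be the exterior of the first curve, including $\infty$, and let $U_2$ be the interior of the second. Choose compact sets $E_i\subset U_i$ whose interiors cover the sphere.

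Let $\varepsilon>0$. Near any given $b\in U_i$, we can move $\T_{R_i}$ to a circle of radius less than $e^\varepsilon$, crossing finitely many zeros. Thus on each compact subset of $U_i$ and for large $n$,
\[
M_k^{R_i}\le\exp[n(\varepsilon k+C_\varepsilon)],
\]
with $C_\varepsilon$ independent of $k$, $s$ and $J$. For $|b|\geq\beta$ we also have $M_k^{R_1}\le e^{-ckn/2}$. By the two-constants theorem,
\[
M_k^{R_1}\le\exp[n(-\vartheta ck+\varepsilon k+C_\varepsilon)]\quad\text{on }E_1,
\]
where $\vartheta>0$ depends only on the geometry. On $E_1\cap E_2$, which has interior points, the matrices for $R_1$ and $R_2$ differ by rank one. So $M_k^{R_2}=O(M_k^{R_1}+R^nM_{k-1}^{R_1})$ there. We apply the two-constants theorem in $U_2$ and then fix a small $\varepsilon$. This yields constants $C$ and $c_1>0$, independent of $k$, $s$ and $J$, such that for large $n$
\begin{equation}\label{minor}
M_k^{R_i}\le\exp[n(C-c_1k)]\quad\text{on }E_i,\qquad i=1,2.
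\end{equation}

Fix $k>C/c_1$, then fix $N\geq\max(k,2)$ with $C-c_1(N-k)+k\log R<0$, and set $J=10N^4$.

For $b$ in the interior of $E_i$, the function $g-b$ has fewer than $k$ zeros in $1<|w|<R_i$. Otherwise we could move $b$ slightly so that, by Lemma \ref{generic}, the zeros are simple and have distinct moduli. If $w_1,\dots,w_k$ are the largest ones, then $x^{R_i}_{n+js}=\sum_lw_l^n(w_l^s)^j+O(\tau^n)$ with $\tau<\min|w_l|$. Factoring out two Vandermonde matrices, we see that the Hankel determinant of size $k$ is asymptotic to a nonzero multiple of $(w_1\cdots w_k)^n$. This tends to infinity, contrary to (\ref{minor}).

Now fix any $b_0\in\C$, say in the interior of $E_i$. We can choose $\tau\in(1,R_i)$ such that $g\ne b_0$ in $1<|w|\le\tau$. For each $\tau'\in(1,\tau)$ we have $x^\tau=x^{\tau'}$ and $y^\tau=y^{\tau'}$ near $b_0$. Hence the sequences $x^\tau_{n+js}$ and $y^\tau_{n+js}$ belong to $\cR$. Let $X_j,Y_j\in\cA$ be their classes. Passing from $R_i$ to $\tau$ changes the Hankel matrices by rank less than $k$. By (\ref{minor}) and the choice of $N$, it follows that $M_N^\tau$ is exponentially small near $b_0$. In other words, \emph{all $N\times N$ Hankel minors of $(X_j)_{|j|\le J}$ and of $(Y_j)_{|j|\le J}$ vanish in $\cA$.}

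\medskip\noindent\emph{Step 2: the charged nodes.}
Let $\F$ be an algebraic closure of the fraction field of $\cA$. The derivation extends uniquely to $\F$. Let $\gamma\in\cA$ be the class of the constants $n/s$, so that $\gamma'=0$.

By Step 1, each of $X$ and $Y$ satisfies a linear recurrence of order less than $N$ over the fraction field. We discard any vanishing coefficients at the two ends of each recurrence. Then, for $|j|\le J-N$,
\[
X_j=\sum_iA_i(j)\zeta_i^j,\qquad Y_j=\sum_iB_i(j)\zeta_i^j,
\]
where both sums have order less than $N$, and some $A_i$ or $B_i$ may be zero. By (\ref{der}), $X_j'=s(\gamma+j)Y_j$. The difference of the two sides is an exponential polynomial of order at most $4N$, so
\[
A_i'(j)+jA_i(j)\,\zeta_i'/\zeta_i=s(\gamma+j)B_i(j)
\]
as polynomials in $j$. Here the prime acts on the coefficients of $A_i$. Putting $j=-\gamma$, we find that the nonzero charges $a_1,\dots,a_m$ of $X$ satisfy
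\begin{equation}\label{ode}
a_i'/a_i=\gamma\,\zeta_i'/\zeta_i .
\end{equation}

By Lemma \ref{semi}, Lemma \ref{theta} applies to $X$, and we adopt its notation. Represent the elements $\Theta f$ by polynomials as in F.1, and write $\Theta$ and $F$ for the representatives of $\Theta$ and $\Theta V$. These two elements of $\cA$ are nonzero, so $u_\Theta(b_0)=u_F(b_0)=0$. On dividing by $\Theta$ we obtain, for each $n$, a monic polynomial $p(b,\zeta)$ and functions $S_0(b),\dots,S_{m-1}(b)$, all rational in $b$.

Let $T(\zeta)$ be the polynomial part of $p(\zeta)\sum_{j<m}S_j\zeta^{-j-1}$. In $\F$ we have $a_i=T(\zeta_i)/\partial_\zeta p(\zeta_i)$. For each $n$ we let $\zeta_i(b)$ be the roots of $p(b,\cdot)$, and define $a_i(b)$ by this same formula. The products
\[
\prod_i\zeta_i=Z,\qquad\prod_i\partial_\zeta p(\zeta_i)=Z^{m-1}V,\qquad\prod_iT(\zeta_i)=Z^{m-1}V\alpha
\]
are polynomials in the $S_j$ and the coefficients of $p$, and they are units of $\cA[1/\Theta]$. Consider the elementary symmetric functions of the $a_i$, of the $1/a_i$, and of the differences $a_i'/a_i-\gamma\zeta_i'/\zeta_i$. Each is a polynomial in $\gamma$, the $S_j$, the coefficients of $p$, their derivatives, and the reciprocals of these three products.

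Hence F.2 and (\ref{ode}) give $t,\eta,\varrho_0>0$ such that, on
\[
U=\{b\in D_{\varrho_0}:|\Theta(b)|\geq e^{-tn}\},
\]
the roots $\zeta_i(b)$ are simple and nonzero, and
\begin{equation}\label{approx}
e^{-n}\le|a_i|\le e^n,\qquad \Big|\frac{a_i'}{a_i}-\frac ns\,\frac{\zeta_i'}{\zeta_i}\Big|\le e^{-\eta n}.
\end{equation}
From now on $Z$, $V$ and $\alpha$ are computed from $\zeta_i(b)$ and $a_i(b)$. By F.2 we may also assume that, for $f=1,V,Z^{-1},\alpha^{-1}$, the representative of $\Theta f$ equals $\alpha^2V^{3N^2}f\cdot(1+o(1))$ uniformly on $U$. If $m=0$ we simply take $\Theta=p=1$, and Steps 3 and 4 are trivial.

\medskip\noindent\emph{Step 3: $\Theta$ has $o(n)$ zeros near $b_0$.}
Call a radius $\sigma$ \emph{regular} if $\partial D_\sigma\subset U$. By F.3, choose $\varrho<\varrho_0$ such that there is a regular radius in $(\varrho/2,\varrho)$, and such that the representatives of $\Theta$ and $\Theta\alpha^{-1}$ each have fewer than $n/(2s)$ zeros in $D_\varrho$.

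Any two points of $U\cap D_{\varrho/2}$ can be joined within $U$ by a path of length $O(n)$. Indeed, follow the segment between them, and go around the boundary of each component of $\{|\Theta|<e^{-tn}\}$ that it meets. These components are simply connected and lie inside a regular circle, and F.1 bounds their total perimeter.

By (\ref{approx}), each $\log|\zeta_i|$ changes by at most $3s$ along such a path. Thus
\begin{equation}\label{moduli}
\text{the ordered moduli $|\zeta_i|$ are constant on $U\cap D_{\varrho/2}$ up to bounded factors.}
\end{equation}
For each $\varepsilon>0$ there are points near $b_0$ where $|\Theta|\geq e^{-\varepsilon n}$ and all the representatives of the $\Theta f$ are at most $e^{\varepsilon n}$ in modulus. At such points the coefficients of $p$ and $Z^{-1}$ are $O(e^{2\varepsilon n})$. By (\ref{moduli}), $\log|\zeta_i|=o(n)$ throughout $U\cap D_{\varrho/2}$. Consequently
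\begin{equation}\label{Vbound}
|F/\Theta|\le e^{o(n)}\quad\text{on }U\cap D_{\varrho/2}.
\end{equation}

On a regular circle $\partial D_\sigma$ with $\sigma<\varrho$, the winding numbers satisfy $\operatorname{wind}\alpha=(n/s)\operatorname{wind}Z+o(1)$, by (\ref{approx}). Our choice of $\varrho$ gives $|\operatorname{wind}\alpha|<n/(2s)$. Since winding numbers are integers, both must vanish. Let $N_\Theta(\sigma)$ and $N_F(\sigma)$ count the zeros of $\Theta$ and $F$ in $D_\sigma$. It follows that
\begin{equation}\label{wind}
N_\Theta(\sigma)=3N^2\operatorname{wind}V=3N^2\big(N_F(\sigma)-N_\Theta(\sigma)\big)\quad\text{for regular }\sigma<\varrho .
\end{equation}

It remains to estimate the right side. For an integer $l\geq1$, consider the function on $D_{\varrho/2}$ that equals
\[
\max\Big(0,\ \frac1n\log\big|\Theta\,(F/\Theta)^l\big|+\frac t2\Big)
\]
on $U$ and is zero elsewhere. By (\ref{Vbound}) it vanishes near the curve $|\Theta|=e^{-tn}$, so it is subharmonic. Let $v_l$ be its limit in $n$. Almost everywhere on $\{u_\Theta>-t\}$ we have
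\[
u_F\le u_\Theta,\qquad v_l=\max\big(0,\ u_\Theta+l(u_F-u_\Theta)+t/2\big),
\]
and $v_l=0$ almost everywhere on the complement. Thus $v_l$ decreases with $l$. Taking approximate limits gives $v_l(b_0)=t/2$. So $v=\lim_lv_l$ is subharmonic, $v(b_0)=t/2$, and $u_F=u_\Theta$ almost everywhere on $\{v>0\}$.

Apply F.3 to $v-t/2$ and to $\Theta$, with a small radius $\varrho_1<\varrho/2$. We get a set $I\subset(0,\varrho_1)$ of measure at least $0.9\varrho_1$ on which the circular means of $u_F$ and $u_\Theta$ agree. These means are convex functions of $\log\sigma$, so their derivatives agree almost everywhere on $I$. That is, $u_F$ and $u_\Theta$ have the same Riesz mass in $D_\sigma$ for almost every $\sigma\in I$. Hence $(N_F-N_\Theta)/n\to0$ in measure on $I$.

The regular radii also fill at least $0.9$ of $(0,\varrho_1)$. So there are regular radii in $(\varrho_1/2,\varrho_1)$ at which $N_F-N_\Theta=o(n)$. By (\ref{wind}), $N_\Theta(\varrho_1/2)=o(n)$.

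\medskip\noindent\emph{Step 4: the limit curve.}
Factor $\Theta$ in $D_{\varrho_1/2}$ into a monic polynomial of degree $o(n)$ and a zero-free function. Then $u_\Theta$ is harmonic there, and it is the locally uniform limit of $n^{-1}\log|\cdot|$ of the zero-free factor. Take a smaller disk $D$ about $b_0$ on whose closure $u_\Theta>-t/2$. Cartan's lemma, applied to the monic factor, shows that $D\setminus U$ is covered by finitely many disks whose radii have sum $o(1)$.

By (\ref{moduli}), we can divide $p$ by a constant depending on $n$ so that the largest modulus of its coefficients is bounded above and below on $U\cap D$. Call the result $\hat p$, and redefine it as zero on the covering disks. The $\bar\partial$-derivatives of its coefficients are measures of mass $o(1)$ in $D$. Subtracting Cauchy transforms and using Montel's theorem, we find that $\hat p$ converges in $L^1_{\rm loc}(D)$ to a polynomial $p^*(b,\zeta)\not\equiv0$ whose coefficients are analytic in $D$.

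\medskip\noindent\emph{Step 5: $p^*(g(w),w^s)=0$ whenever $1<|w|<\tau$ and $g(w)$ is close to $b_0$.}
In $\F$, write $X_j=S_j+(\gamma+j)\xi_j$, where
\[
\xi_j=\sum_i\frac{A_i(j)-A_i(-\gamma)}{\gamma+j}\,\zeta_i^j .
\]
The sequence $\xi$ satisfies the same monic recurrence as $X$, and $\xi_0,\dots,\xi_{N-1}$ lie in the fraction field of $\cA$. Let $H\in\cR\setminus\m$ be a multiple of $\Theta$ that is a common denominator for these terms, for the coefficients of the recurrence, and for the reciprocal of its constant coefficient.

Choose representatives, and solve the recurrence for each $n$ and $b$. By F.2 there are $t_1>0$ and $D_{\varrho_2}\Subset D$ such that, on $U'=\{b\in U\cap D_{\varrho_2}:|H|\geq e^{-t_1n}\}$,
\begin{equation}\label{split}
x^\tau_{n+js}(b)=\sum_{i=1}^ma_i(b)\zeta_i(b)^j+\Big(\frac ns+j\Big)\xi_j(b)+o(1),\qquad 0\le j<4N,
\end{equation}
where $\xi_j(b)$ is a complex exponential polynomial of order at most $N$. Decrease $\varrho_2$ so that $g(\T_\tau)$ misses $\overline{D}_{\varrho_2}$ and, by F.3, so that $u_H>-t_1$ on some circle $\partial D_\sigma$ with $\varrho_2/2<\sigma<\varrho_2$.

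Let $O$ be a component of $\{1<|w|<\tau:\ g(w)\in D_{\varrho_2}\}$ whose image meets $D_{\varrho_2/2}$. Since $O$ is not the whole annulus, it has a boundary point in the annulus, and there $|g-b_0|=\varrho_2$. The connected open set $g(O)$ therefore meets $\partial D_\sigma$. So $u_H>-t_1$ on a subset of $g(O)$ of positive area. Choose $b_1$ in this subset such that the conclusion of Lemma \ref{generic} holds.

Let $w_1(b),\dots,w_d(b)$ be the branches of $g^{-1}$ near $b_1$ through the zeros of $g-b_1$ in $1<|w|<\tau$, with $w_1(b_1)\in O$. By Step 1, $d<N$. On a small closed disk $D'$ about $b_1$,
\[
x^\tau_{n+js}(b)=\sum_{l=1}^dw_l(b)^n\big(w_l(b)^s\big)^j+O(\tau'^n),\qquad 1<\tau'<\min_{D'}|w_1|.
\]
Comparing with (\ref{split}), we see that for $b\in U'\cap D'$ the exponential polynomial
\[
\sum_lw_l^n(w_l^s)^j-\sum_ia_i\zeta_i^j-\Big(\frac ns+j\Big)\xi_j
\]
is $O(\tau'^n)$ for $0\le j<4N$. Its order is at most $4N$, and its last term has no charges with respect to $\gamma=n/s$. The nodes $w_l^s$ stay apart from each other.

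If all the $\zeta_i$ were at least a fixed distance from $w_1^s$, the charge at $w_1^s$ would be $w_1^n$. Lemma \ref{charge} would then give $|w_1|^n=O(n^{4N}\tau'^n)$, which is false for large $n$. Hence $\min_i|\zeta_i-w_1^s|\to0$, and so $\hat p(b,w_1(b)^s)\to0$, uniformly on $U'\cap D'$. (If $m=0$, this argument shows that no such $O$ exists.)

The area of $U'\cap D'$ is bounded below, because $u_H(b_1)>-t_1$ and $D\setminus U$ has area $o(1)$. So $p^*(b,w_1(b)^s)$ vanishes on a set of positive area. By the identity theorem, $p^*(g(w),w^s)=0$ on $O$.

\medskip\noindent\emph{Step 6: conclusion.}
Let $w_0\in\T_1$, and take for $b_0$ a cluster value of $g$ at $w_0$. After dividing $p^*$ by a power of $\zeta-w_0^s$, we may assume that $p^*(\cdot,w_0^s)\not\equiv0$. By Step 5, every cluster value near $b_0$ is a zero of this function. The cluster set is connected, so it reduces to $b_0$. Therefore $p^*(g(w),w^s)=0$ for all $w$ near $w_0$ with $|w|>1$. By the Weierstrass preparation theorem and Puiseux's theorem, $g$ is a convergent power series in some $(w-w_0)^{1/q}$. Thus $g$ is algebroid on $\T_1$.

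For the last assertion, suppose that $\cE$ is not sparse. Then there is $\varepsilon>0$ such that, for every $l$, infinitely many disjoint blocks of $l$ consecutive integers contain at least $\varepsilon l$ elements of $\cE$. By Szemer\'edi's theorem \cite{Sz}, if $l$ is large, then each of these blocks contains a progression of $2J+1$ elements of $\cE$. The differences are less than $l$, so one of them occurs infinitely often. \qed

\subsection{Proofs of the zero results}

We first complete the picture for algebroid $g$. Write $\|y_n\|=\max_{|b|=\beta}|y_n(b)|$.

\begin{lem}\label{darboux}
Let $g$ be as in Theorem \ref{gap}, and suppose that it is algebroid on $\T_1$, with branch points $\omega_1,\dots,\omega_M$, $M\geq1$. Define $g_k^\pm$, $\kappa$ and $\delta_n$ as in (\ref{delta}), with $g$ in place of $h$ and $1$ in place of $\mu$. If $\kappa$ exists, then it is unique and has no fixed points. There are $C,\sigma_0>0$ such that, for large $n$,
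\[
\|y_n\|\le C(\delta_n+e^{-\sigma_0n}),\qquad \delta_n\le n^C(\|y_n\|+e^{-\sigma_0n}).
\]
\end{lem}

\begin{proof}
For small $\sigma_0$, the continuation of $g$ to the cut annulus $e^{-\sigma_0}\le|w|\le1$ still satisfies $\sup|g|<\beta$. The functions $g_k^\pm$ are nonconstant power series in some $\sigma^{1/q}$, convergent on $[0,\sigma_0]$. We have $g_k^+\not\equiv g_k^-$, because $\omega_k$ is a branch point. If $g_k^+\equiv g_l^+$ or $g_k^-\equiv g_l^-$, analytic continuation gives $g(\omega_kw)\equiv g(\omega_lw)$, so $k=l$. This proves the statements about $\kappa$.

Let $\cN$ be the space of vectors $v\in\C^M$ for which the formal sum $\sum_kv_k([g_k^+]-[g_k^-])$ is zero. If $\kappa$ exists, then $\cN$ is given by the equations $v_k=v_{\kappa(k)}$. If not, then some $g_k^+$ is none of the $g_l^-$, and $v_k=0$ on $\cN$. In both cases the distance from $(\omega_k^n)_k$ to $\cN$ is comparable to $\delta_n$.

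Moving the contour onto the cuts, as in \cite{M}, gives
\begin{equation}\label{cuts}
\oint w^{n-1}f(g(w))\,dw=\pm\sum_k\omega_k^n\int_0^{\sigma_0}e^{-n\sigma}\big[f(g_k^+)-f(g_k^-)\big]d\sigma+O(e^{-\sigma_0n}).
\end{equation}
The choice $f(z)=1/(z-b)$ yields the first inequality.

For the second, take $f(z)=z^l$, $l\geq0$, and call the integrals on the right $I_{lk}(n)$. For fixed $l$, the left side of (\ref{cuts}) is $O(\|y_n\|)$ by Cauchy's estimates at $b=\infty$. Let $\cN'$ be a complement of $\cN$. By Cramer's rule, it suffices to show that the restriction of the matrix $(I_{lk}(n))$ to $\cN'$ has a fixed minor of size $\dim\cN'$ whose modulus is at least $n^{-C}$.

By Watson's lemma, each $I_{lk}$ has an asymptotic expansion in the ring $\mathcal G$ of formal series $\sum_{j\geq0}c_jn^{-j/q}$ whose Borel transform $\sum_{j\geq1}c_j\sigma^{j/q-1}/\Gamma(j/q)$ converges for small $\sigma>0$. Multiplication in $\mathcal G$ corresponds to convolution, with the constant term acting as a point mass at $0$.

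Suppose that all the minors in question have zero expansion. Then some nonzero vector in $\cN'\otimes\mathcal G$ is annihilated by every row. After multiplication by a power of $n^{1/q}$, its constant term $v\in\cN'$ is nonzero. Let $\hat v_k$ be the Borel transforms of its entries. For all small $\sigma$ and every polynomial $f$, we get
\[
\sum_kv_k\big[f(g_k^+)-f(g_k^-)\big](\sigma)+\sum_k\int_0^\sigma\hat v_k(\sigma-\sigma')\big[f(g_k^+)-f(g_k^-)\big](\sigma')\,d\sigma'=0 .
\]
The left side is the integral of $f$ against a measure carried by the arcs $g_k^\pm([0,\sigma])$. These arcs are real-analytic half-branches, so for small $\sigma$ their union has empty interior and connected complement. By Lavrentiev's theorem, the measure is zero. In particular its atomic part, which is the first sum, is zero. Choosing $\sigma$ so that distinct functions among the $g_k^\pm$ take distinct values there, we obtain $v\in\cN$. This is a contradiction.
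\end{proof}

To pass from $h$ to $g$, let $B$ be a closed disk in the interior of $\varphi(K)$, with center $a_0$ and radius $1/\beta<1$. Put
\[
g(w)=\frac1{h(\mu w)-a_0}.
\]
Then $g$ satisfies the hypotheses of Theorem \ref{gap}, with $R_0=1/\mu$. If $a=a_0+1/b$, then $1/(h-a)=-b-b^2/(g-b)$. Therefore
\begin{equation}\label{Qy}
Q_{n-1}(a_0+1/b)=-\mu^nb^2y_n(b),\qquad |b|\geq\beta,\quad n\geq1 .
\end{equation}

\medskip\noindent\emph{Proof of Theorem \ref{alg}.}
By (\ref{Qy}) and the maximum principle, $\max_B|Q_{n-1}|=\mu^n\beta^2\|y_n\|$. By Lemma \ref{darboux}, the set $\Lambda+1$ meets $\cE(B,c)$ infinitely often for some $c>0$ exactly when $\delta_{n+1}$ is exponentially small along a subsequence of $\Lambda$. Now apply Proposition \ref{reduce}. \qed

\medskip\noindent\emph{Proof of Theorem \ref{main}.}
If $K$ has no interior, then $\nu_n\wc\lambda$ by Proposition \ref{reduce}. So assume that $K$ has interior points, and let $\mathcal V$ be a neighborhood of $\lambda$.

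Every set $\cE(B,c)$ lies in one with rational data; list the latter as $\cE_1,\cE_2,\dots$. Apart from finitely many elements, $\{n+1:\nu_n\notin\mathcal V\}$ is covered by finitely many $\cE_k$. Otherwise we could choose $n_k\to\infty$ with $\nu_{n_k}\notin\mathcal V$ and $n_k+1\notin\cE_1\cup\dots\cup\cE_k$, contrary to Proposition \ref{reduce}. Hence $\nu_n\wc\lambda$ for almost all $n$ as soon as every $\cE(B,c)$ is sparse.

Suppose that $h$ is not algebroid on $\T_\mu$. Then these sets are sparse by (\ref{Qy}) and Theorem \ref{gap}. Also $L$ is not lemniscatic, for otherwise $h$ would satisfy a polynomial equation with coefficients meromorphic across $\T_\mu$.

Suppose now that $h$ is algebroid on $\T_\mu$. The symmetric functions of the $h(\omega w)$, $\omega^s=1$, extend across $\T_\mu$ exactly when they have no jumps on the cuts. This means that, for each coset $\Sigma$ of the group of $s$th roots of unity, the families $\{h_k^+:\omega_k\in\Sigma\}$ and $\{h_k^-:\omega_k\in\Sigma\}$ coincide. Equivalently, $\kappa$ exists and $\delta_s=0$. There are three cases.

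If $\kappa$ does not exist, then $L$ is not lemniscatic, and $\nu_n\wc\lambda$ by Theorem \ref{alg}.

If some ratio $\omega_{\kappa(k)}/\omega_k$ is not a root of unity, then again $L$ is not lemniscatic. Since $0<\delta_j\le\delta_n+\delta_{n+j}$ for $j\geq1$, any infinite set along which $\delta_n\to0$ has gaps tending to infinity. By Lemma \ref{darboux}, every $\cE(B,c)$ is therefore sparse.

If all the ratios are roots of unity, let $s$ be the least common multiple of their orders. Then $L$ is lemniscatic of order $s$. Moreover, $\delta_n=0$ when $s\mid n$, and $\delta_n$ is bounded below otherwise. Theorem \ref{alg} gives (b). \qed

\medskip\noindent\emph{Proof of Corollary \ref{equil}.}
Near $\T_\rho$, the map $\psi$ takes its values in a compact subset of $G$. Since $\varphi$ is conformal on $G$, the functions $h$ and $\psi$ have the same singular points on $\T_\rho$, and one is algebroid there if and only if the other is. Hence $\mu=\rho$ and $K=\C\setminus\Omega_\rho$. So $\log(r/\rho)$ is the Green function of $\Omega_\rho$ with pole at infinity, extended by zero, and $\lambda$ is the equilibrium measure of $L_\rho$.

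In case (b) of Theorem \ref{main}, $\psi$ is algebroid on $\T_\rho$ and $\psi(\rho\omega_k)=\psi(\rho\omega_{\kappa(k)})$ with $\kappa(k)\ne k$. By Carath\'eodory's theorem, $L_\rho$ is then not a Jordan curve. \qed

\medskip\noindent\emph{Proof of Corollary \ref{faber}.}
Let $\Psi$ be the exterior map of $\Gamma$, and let $F_n$ be the Faber polynomials. Outside $\Gamma$ we have $F_n/(\Psi^{-1})^n\to1$. On and inside $\Gamma$ we have $F_n=O(\tau^n)$ for every $\tau>1$. As in Proposition \ref{reduce}, equidistribution can fail along a sequence only if, along a subsequence, $F_n$ is exponentially small on a disk inside $\Gamma$. On a smaller disk with the same center $z_0$, the same is then true of
\[
F_n'(z)=\frac n{2\pi i}\oint_{\T_2}\frac{w^{n-1}\,dw}{\Psi(w)-z}.
\]
As in (\ref{Qy}), these $n$ belong to a set $\cE$ for the function $g=1/(\Psi-z_0)$.

If $g$ is not algebroid on $\T_1$, then $\cE$ is sparse by Theorem \ref{gap}. If $g$ is algebroid, then it has a branch point on $\T_1$ by hypothesis. It is one-to-one on $\T_1$, so $\kappa$ does not exist, and $\cE$ is finite by Lemma \ref{darboux}. The covering argument in the proof of Theorem \ref{main} completes the proof. \qed

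\end{document}
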